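\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{NB}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\del}{\partial}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the cone correspondence with skew torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agricola and H\"oll proved that the characteristic connection of a metric
almost contact or $G_2$ manifold determines that of its cone, and they matched
the spinor fields and the geometric classes of the two spaces. We give one
short proof for both geometries. The two connections differ by an explicit
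$2$-form, which lies in $\mathfrak u(k+1)$, resp.\ in
$\mathfrak{su}(4)\subset\mathfrak{spin}(7)$, by inspection. The classes are then
read off from a single $3$-form. This also corrects two of the original
statements about classes.
\end{abstract}
\maketitle

\section{Preliminaries}

\subsection{Introduction}
Bryant obtained metrics with exceptional holonomy as cones \cite{Br87}, and
B\"ar showed that real Killing spinors on a manifold $M$ are the same as
parallel spinors on its cone $\bar M$ \cite{B93}. In particular, a Sasakian
manifold has a K\"ahler cone, and a nearly parallel $G_2$ manifold has a cone
with an integrable $\Spin(7)$ structure.

Many more $G$ structures are preserved by a metric connection with skew
torsion, called their \emph{characteristic connection} \cite{FI02}. Agricola
and H\"oll \cite{AH} extended the cone correspondence to all metric almost
contact and $G_2$ manifolds with such a connection. Their main result says that
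the characteristic torsion of $\bar M$ is the lift of that of $M$, shifted by
an explicit $3$-form. It further says that Killing equations with torsion on
$M$, including the equation of \cite{ABK}, become parallelism equations on
$\bar M$. Their proof compares holonomy groups of principal connections and
then treats the two geometries separately. Parallelism of the almost complex
structure is checked in eight cases, and that of the $\Spin(7)$ form in four
cases, using identities for the cross product. The converses and the classes
need further computations.

Parts of this picture have other proofs. Normal almost contact structures are
treated in \cite{CM} and \cite{HTY}. Cones over $\mathrm{SU}(3)$ manifolds are
described spinorially in \cite{ACFH}. The classes of warped $\Spin(7)$
structures can be found from the spinorial equations of \cite{MM} or from the
torsion forms in \cite[Thm 6.3]{MU}.

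In the proof given here, no structure tensor has to be differentiated to find
the connection of the cone. Let $\nu$ be the radial unit vector, $a$ the cone
constant, and $\sigma=\eta\wedge F$, resp.\ $\sigma=\frac13\varphi$. The
connection $\bar\nabla$ of the cone and the characteristic connection
$\nabla^c$ of $M$ satisfy
\[
\bar\nabla_X\ =\ \nabla^c_X+a\,(\nu\wedge X-X\hk\sigma),
\]
and the bracket lies in the Lie algebra of the structure group of the cone.
This settles both geometries and both directions at once.

The ingredients are not new; what we contribute is the reduction of the theorem
to them. Corollary \ref{cor.spin} is B\"ar's argument, phrased through the
spinorial Gauss formula as in \cite{BGM}. The linear algebra of Lemma
\ref{lem.key} is classical. For bases with Riemannian Killing spinors, the same
$3$- and $4$-forms are used by Harland and N\"olle \cite{HN} to construct
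connections on $M$ and $\bar M$. Invariant $4$-forms also serve in \cite{SSV}
to treat several geometries together, including the $\Spin(7)$ structure on a
product $M^7\times\R$. Finally, Friedrich \cite{Fr} relates conformal changes
to skew torsion through the projection of $\nu\wedge X$, and he reads classes
off from the torsion, as we shall do.

\subsection{Outline}
Section 2 contains the complete proof of the main result, Theorem
\ref{thm.main}. Together with Corollaries \ref{cor.spin} and \ref{cor.nabla},
it covers Lemmas 2.1 and 2.9 and Theorems 3.2, 3.5, 3.14, 4.5, 4.7 and 4.15 of
\cite{AH}. All numbers refer to the arXiv version of that paper, and none of
its results is used in our proofs.

Section 3 determines the Gray--Hervella class of the cone over a metric almost
contact manifold \cite[Thms 3.10, 3.11]{AH}. Section 4 determines the
Fern\'andez class of the cone over a $G_2$ manifold and lifts the $G_2$ spinor
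\cite[Lemma 4.12, Thm 4.14, Cor.~4.17]{AH}. The statements of \cite{AH} on the
classes $\chi_1\oplus\chi_4$ and $\mathcal U_2$ do not hold as printed. We
prove corrected versions and give counterexamples (Examples \ref{exa.S6} and
\ref{exa.np}). The side results of \cite{AH} on the existence of characteristic
connections and on $3$-structures are not discussed.

\section{The general construction}

\subsection{Connections and spinors on the cone}
We identify vectors with $1$-forms, and a $2$-form $\omega$ with the skew
endomorphism $W\mapsto W\hk\omega$. Its action on forms and spinors is denoted
by $\omega_*$. Thus
\begin{equation}\label{eq.action}
(U\wedge V)_*\beta=V\wedge(U\hk\beta)-U\wedge(V\hk\beta),\qquad
\omega_*\psi=\tfrac12\,\omega\cdot\psi,
\end{equation}
where $X\cdot X=-|X|^2$. The monomials $e_{i_1\ldots i_p}$ of an orthonormal
frame are taken to be orthonormal. For a $3$-form $\tau$ on $(M^n,g)$, the
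metric connection with torsion $\tau$ is
\[
\nabla[\tau]_X\ :=\ \nabla^g_X+\tfrac12(X\hk\tau)_* .
\]

Fix $a>0$ and let $(\bar M,\bar g)=(M\times\R^+,\,a^2r^2g+dr^2)$, with
projection $\pi$ to $M$. The \emph{lift} of $\tau$ is
$\bar\tau:=a^2r^2\pi^*\tau$, and $\bar\nabla[\tau]$ denotes the metric
connection on $\bar M$ with torsion $\bar\tau$.

Let $E:=TM\oplus\R\nu$, where $\nu$ is a unit vector orthogonal to $TM$, and
extend $\nabla[\tau]$ to $E$ by declaring $\nu$ parallel. Throughout, we
identify $\pi^*E$ with $T\bar M$ by the isometry
\[
Y\longmapsto\tfrac1{ar}\,Y\quad(Y\in TM),\qquad \nu\longmapsto\del_r .
\]
A $p$-form $\beta$ on $M$ then corresponds to $(ar)^p\pi^*\beta$. Directions of
differentiation are not rescaled: in $\bar\nabla_X$ and in $X\hk\bar\tau$, the
letter $X$ means the ordinary lift of $X\in TM$. So $\bar\tau$ corresponds to
$\tau/(ar)$, and $X\hk\bar\tau$ corresponds to $X\hk\tau$.

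\begin{lem}\label{lem.cone}
For every $3$-form $\tau$ on $M$ and all $X\in TM$,
\[
\bar\nabla[\tau]_{\del_r}=\frac{\del}{\del r},\qquad
\bar\nabla[\tau]_X=\nabla[\tau]_X+a\,(\nu\wedge X)_* .
\]
\end{lem}
\begin{proof}
For vector fields $X,Y$ on $M$, the warped product formulas \cite[p.~206]{ON}
give $\nabla^{\bar g}_{\del_r}\del_r=0$,
$\nabla^{\bar g}_{\del_r}\frac{Y}{ar}=0$ and
\[
\nabla^{\bar g}_X\del_r=a\,\frac{X}{ar},\qquad
\nabla^{\bar g}_X\frac{Y}{ar}=\frac{\nabla^g_XY}{ar}-a\,g(X,Y)\,\del_r .
\]
This is the claim for $\tau=0$. The torsion adds $\frac12(X\hk\tau)_*$ in
direction $X$ and nothing in direction $\del_r$.
\end{proof}

Suppose that $M$ is spin, and give $\bar M$ the product spin structure. The
products $e_i\nu$ generate the even Clifford algebra of $\R^n\oplus\R\nu$, and
$(e_i\nu)(e_j\nu)=e_ie_j$. For $\eps=\pm1$ we can therefore extend the spin
representation $\Delta_n$ to $\Spin(n+1)$ by letting $e_i\nu$ act as
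$\eps e_i$. Call the associated bundle $\Sigma_\eps\bar M=\pi^*\Sigma M$. For
odd $n$, the two signs give the two half spinor bundles of $\bar M$. For even
$n$, each sign gives the full spinor bundle. On $\Sigma_\eps\bar M$,
\begin{equation}\label{eq.nuX}
(\nu\wedge X)_*\psi\ =\ -\tfrac{\eps}{2}\,X\cdot\psi .
\end{equation}
Inserting this into Lemma \ref{lem.cone} proves:

\begin{cor}\label{cor.spin}
The $\bar\nabla[\tau]$-parallel sections of $\Sigma_\eps\bar M$ are exactly the
pullbacks of the spinor fields on $M$ with
$\nabla[\tau]_X\psi=\frac{\eps a}{2}X\cdot\psi$ for all $X$. \qed
\end{cor}

\subsection{The two geometries}
In each of the following cases, the structure of $M$ is encoded in one form
$\Theta$ on $E$. By our identification, $\Theta$ is also a form on $\bar M$,
and it defines the structure of the cone. We attach to it a $4$-form $\Psi$ and
the $3$-form $\sigma:=\nu\hk\Psi$ on $M$.

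\subsubsection*{Metric almost contact structures}
Let $n=2k+1\geq3$, let $\xi$ be a unit vector field with dual form $\eta$, and
let $\phi$ be skew with $\phi^2=-\mathrm{Id}+\eta\otimes\xi$. Put
$F:=g(\cdot,\phi\,\cdot)$. Then $J\nu:=\xi$, $JX:=-\phi X-\eta(X)\nu$ is an
orthogonal complex structure on $E$. We set
\[
\Theta=\Omega:=\langle\cdot,J\cdot\rangle=\xi\wedge\nu-F,\qquad
\Psi:=\tfrac12\,\Omega\wedge\Omega,\qquad \sigma=\eta\wedge F .
\]

\subsubsection*{$G_2$ structures}
Let $n=7$ and, in an adapted oriented frame,
\[
\varphi=e_{123}+e_{145}+e_{167}+e_{246}-e_{257}-e_{347}-e_{356}.
\]
The $\Spin(7)$ form on $E$ and its companions are
\[
\Theta=\Phi:=\nu\wedge\varphi+*\varphi,\qquad \Psi:=\tfrac13\,\Phi,\qquad
\sigma=\tfrac13\,\varphi .
\]

On the cone, these are the structures of \cite{AH}. In both cases the two
components of $\Theta$ are the defining forms of $M$. Hence $\nabla[\tau]$ is a
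characteristic connection of $M$ if and only if $\nabla[\tau]\Theta=0$. For all
four geometries involved, a characteristic connection is unique if it exists
\cite{FI02,Iv}.

\begin{lem}\label{lem.key}
For every $X\in TM$, the $2$-form $A_X:=\nu\wedge X-X\hk\sigma$ annihilates
$\Theta$.
\end{lem}
\begin{proof}
In the contact case, $V\hk\Omega=-JV$ for $V\in E$. Hence
$\sigma=-J\nu\wedge\Omega$ and
\[
A_X\ =\ \nu\wedge X+J\nu\wedge JX+\eta(X)\,\Omega .
\]
This form is $J$-invariant, so it lies in $\mathfrak u(k+1)$.

In the $G_2$ case we may assume $X=e_1$, because $G_2$ is transitive on $S^6$.
With $e_0:=\nu$ and $z_j:=e_{2j}+ie_{2j+1}$, we have
\[
\Phi=\tfrac12(e_{01}+e_{23}+e_{45}+e_{67})^2
+\mathrm{Re}\,(z_0\wedge z_1\wedge z_2\wedge z_3),\qquad
A_X=e_{01}-\tfrac13(e_{23}+e_{45}+e_{67}).
\]
So $A_X$ multiplies $z_0,\dots,z_3$ by $-i,\frac i3,\frac i3,\frac i3$. It lies
in $\mathfrak{su}(4)$ and annihilates both summands of $\Phi$.
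\end{proof}

\subsection{The cone correspondence}

\begin{thm}\label{thm.main}
Let $M$ be a metric almost contact manifold or a $G_2$ manifold, and let $a>0$.
Let $T^c$ and $T$ be $3$-forms on $M$ related by
\[
T\ =\ T^c-2a\sigma,\qquad\text{that is,}\qquad
T=T^c-2a\,\eta\wedge F\quad\text{resp.}\quad T=T^c-\tfrac{2a}{3}\,\varphi .
\]
\begin{enumerate}
\item The connection $\nabla^c:=\nabla[T^c]$ is characteristic for $M$ if and
only if $\bar\nabla:=\bar\nabla[T]$ is characteristic for $\bar M$.
\item Every almost hermitian or $\Spin(7)$ structure on $(\bar M,\bar g)$ whose
characteristic torsion is a lift arises in this way.
\item Let $M$ be spin, $s\in\R$ and $\alpha=\eps a/2$. Put
$\nabla^s:=\nabla[4sT^c]$ and $\bar\nabla^s:=\bar\nabla[4sT]$. In each row
below, pullback is a bijection between the solutions on $M$ and the solutions
in $\Sigma_\eps\bar M$:
\end{enumerate}
\begin{center}
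\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|}
\hline
on $M$, for all $X\in TM$ & on $\bar M$, for all $V\in T\bar M$\\
\hline
$\nabla^s_X\psi=\alpha X\cdot\psi$ &
$\bar\nabla^s_V\psi+\frac{2s}{r}\,(V\hk(\del_r\hk\Psi))\cdot\psi=0$\\
\hline
$\nabla^s_X\psi=\alpha X\cdot\psi+2as\,(X\hk\sigma)\cdot\psi$ &
$\bar\nabla^s_V\psi=0$\\
\hline
\end{tabular}
\end{center}
\smallskip
For $s=\frac14$, the connections $\nabla^s$ and $\bar\nabla^s$ are $\nabla^c$
and $\bar\nabla$.
\end{thm}
\begin{proof}
(1) By Lemma \ref{lem.cone},
\begin{equation}\label{eq.main}
\bar\nabla_{\del_r}=\frac{\del}{\del r},\qquad
\bar\nabla_X=\nabla^c_X+a\,(A_X)_* .
\end{equation}
The form $\Theta$ does not depend on $r$, and $(A_X)_*\Theta=0$. Hence
$\bar\nabla_{\del_r}\Theta=0$ and $\bar\nabla_X\Theta=\nabla^c_X\Theta$.

(2) By Lemma \ref{lem.cone}, a form that is parallel for some
$\bar\nabla[\tau]$ does not depend on $r$. It therefore defines a $\U(k+1)$ or
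$\Spin(7)$ structure on $E$. These groups are transitive on the unit sphere,
with stabilizers $\U(k)$ and $G_2$. So the structure has the shape described in
Section 2.2, and (1) applies with $T=\tau$.

(3) Apply Corollary \ref{cor.spin} to $\tau=4sT^c$ for the first row and to
$\tau=4sT$ for the second. These forms differ by $8as\,\sigma$, and
$\bar\sigma=\frac1{ar}\,\del_r\hk\Psi$.
\end{proof}

By Lemma \ref{lem.key} and \eqref{eq.action}, we have
$(X\hk\sigma)_*\Theta=X\wedge(\nu\hk\Theta)-\nu\wedge(X\hk\Theta)$. Separating
the terms with and without $\nu$ gives
\begin{equation}\label{eq.sigma}
(X\hk\sigma)_*\xi=\phi X,\quad (X\hk\sigma)_*F=-\eta\wedge X,
\qquad\text{resp.}\qquad (X\hk\sigma)_*\varphi=-X\hk*\varphi .
\end{equation}
Since $\nabla[T]_X=\nabla^c_X-a(X\hk\sigma)_*$, we recover the equations of the
intermediate connection of \cite{AH}.

\begin{cor}\label{cor.nabla}
If $\nabla^c$ is characteristic, then $\nabla:=\nabla[T]$ satisfies
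$\nabla_X\xi=-a\phi X$ and $\nabla_XF=a\,\eta\wedge X$, resp.\
$\nabla_X\varphi=a\,X\hk*\varphi$. \qed
\end{cor}

\subsection{Classes and torsion}\label{sec.dict}
The classes of \cite{GH,FG,Fe} are the irreducible components of the
Levi-Civita derivative of the defining form. If there is a characteristic
connection, this derivative is an equivariant linear function of its torsion,
and the function is injective by uniqueness. By Schur's lemma, the classes thus
correspond to the summands of $\Lambda^3$, in the order listed
(see \cite{FI02,Fr}):
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
group & orthogonal splitting of $\Lambda^3$ & classes\\
\hline
$\U(k+1)$ & $\Lambda^3_-\oplus\Lambda^3_0\oplus\{V\wedge\Omega\}$ &
$\chi_1,\ \chi_3,\ \chi_4$\\
\hline
$G_2$ & $\R\varphi\oplus\Lambda^3_{27}\oplus\{X\hk*\varphi\}$ &
$\mathcal W_1,\ \mathcal W_3,\ \mathcal W_4$\\
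\hline
$\Spin(7)$ & $\Lambda^3_{48}\oplus\{V\hk\Phi\}$ & $\mathcal U_1,\ \mathcal U_2$\\
\hline
\end{tabular}
\end{center}
\smallskip
Here $\Lambda^3_-$ consists of the real forms of type $(3,0)+(0,3)$, i.e.\
those with $\rho(JU,V,W)=\rho(U,JV,W)$, and $\Lambda^3_0$ of the primitive real
forms of type $(2,1)+(1,2)$. A structure is \emph{of} a given class if all its
other components vanish.

From now on, $M$ is connected and has a characteristic connection with torsion
$T^c$. By Theorem \ref{thm.main}, the characteristic torsion of the cone
corresponds to $T/(ar)$. Finding the class of $\bar M$ therefore means
decomposing the form $T\in\Lambda^3E$, which satisfies $\nu\hk T=0$.

\section{Metric almost contact manifolds -- almost hermitian cones}

\subsection{The correspondence of classes}
We need three of the classes of Chinea and Gonz\'alez \cite{CG}:
\begin{itemize}
\item $\mathcal C_1$: $\nabla^g\xi=0$, and $\nabla^gF$ is a $3$-form.
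\item $\mathcal C_6$ ($\alpha$-Sasakian): $\nabla^g_XF=f\,\eta\wedge X$ for a
function $f$. Then $f=\delta F(\xi)/(n-1)$, and $f=1$ is the Sasakian case.
\item $\mathcal C_3\oplus\dots\oplus\mathcal C_8$ (normal): the tensor
$N=[\phi,\phi]+d\eta\otimes\xi$ vanishes.
\end{itemize}

\begin{thm}\label{thm.contact}
We have $\delta\Omega=-\pi^*(\delta F-a(n-1)\eta)$, and the two conditions in
each row are equivalent:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|}
\hline
class of $\bar M$ & condition on $M$\\
\hline
$\chi_3\oplus\chi_4$ & $N=0$\\
$\chi_1\oplus\chi_3$ & $\delta F=a(n-1)\eta$\\
$\chi_3$ & $N=0$ and $\delta F=a(n-1)\eta$\\
$\chi_4$ & class $\mathcal C_6$\\
K\"ahler & class $\mathcal C_6$ with $f=a$\\
$\chi_1\oplus\chi_4$ & class $\mathcal C_6$ or class $\mathcal C_1$\\
\hline
\end{tabular}
\end{center}
\smallskip
If $\bar M$ is of class $\chi_1$, it is K\"ahler.
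\end{thm}
\begin{proof}
\emph{The first three rows.} In the coordinate $t=a^{-1}\log r$, the tensor
$-J$ maps $X+h\del_t$ to $\phi X-h\xi+\eta(X)\del_t$. Integrability of this
structure on $M\times\R$ is the classical definition of normality, and it is
equivalent to $N=0$ \cite[\S6.1]{Bl}. This is the first row.

If a $2$-form $\beta$ is parallel for a connection with skew torsion $\tau$,
then
\begin{equation}\label{eq.beta}
2(\nabla^g_X\beta)(Y,Z)=\beta(\tau(X,Y),Z)+\beta(Y,\tau(X,Z)),
\end{equation}
and taking the trace gives $\delta\beta(Z)=\langle\beta,Z\hk\tau\rangle$. Apply
this to $\Omega$ and to $F$. We get $\delta\Omega(\del_r)=0$ and, since
$|F|^2=(n-1)/2$,
\[
\delta\Omega(Z)=-\langle F,Z\hk T^c\rangle+2a\langle F,Z\hk\sigma\rangle
=-\delta F(Z)+a(n-1)\eta(Z)\qquad(Z\in TM).
\]
Moreover, $\delta\Omega=0$ means that $T$ is orthogonal to all $V\wedge\Omega$.
This proves the second row, and hence the third.

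\emph{The other rows.} Let $H:=\xi^\perp\subset TM$. The cone is of class
$\chi_1\oplus\chi_4$ if and only if $T=\rho+V\wedge\Omega$ with
$\rho\in\Lambda^3_-$ and $V\in E$. In that case
\[
0\ =\ \nu\hk T\ =\ \nu\hk\rho+\langle V,\nu\rangle\,\Omega+V\wedge\xi .
\]
Now $\nu\hk\rho$ is a form on $H$ of type $(2,0)+(0,2)$, whereas $\Omega|_H$
has type $(1,1)$. Restricting to $H$ shows that $\nu\hk\rho=0$ and
$\langle V,\nu\rangle=0$. Then $V\wedge\xi=0$, so $V\in\R\xi$. As
$\xi\wedge\Omega=-\sigma$, the cone is of class $\chi_1\oplus\chi_4$ exactly
when
\begin{equation}\label{eq.14}
T^c\ =\ \rho+2f\sigma
\end{equation}
for a function $f$ and a form $\rho$ of type $(3,0)+(0,3)$ on $H$. The
$\chi_1$ and $\chi_4$ components of $T$ are then $\rho$ and $2(f-a)\sigma$.

Put $\rho':=\rho(\cdot,\cdot,\phi\,\cdot)$, which is again a $3$-form of this
type on $H$. By \eqref{eq.sigma} and \eqref{eq.beta}, equation \eqref{eq.14}
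implies
\begin{equation}\label{eq.14b}
\nabla^g_X\xi=-f\,\phi X,\qquad \nabla^g_XF=f\,\eta\wedge X+X\hk\rho' .
\end{equation}
Conversely, the second equation says that $\nabla[\rho+2f\sigma]$ preserves
$F$. This connection then preserves the unit vector $\xi$ spanning $\ker F$, so
\eqref{eq.14} holds by uniqueness.

Thus $\mathcal C_6$ is the case $\rho=0$ of \eqref{eq.14}, which gives the
fourth and fifth rows. Likewise $\mathcal C_1$ is the case $f=0$. Indeed, in
class $\mathcal C_1$ the $3$-form $\nabla^gF$ is annihilated by $\xi$, and it
has type $(3,0)+(0,3)$ because $\nabla^g_X\phi$ anticommutes with $\phi$.

It remains to exclude that $\rho$ and $f$ are both nonzero. Alternating
\eqref{eq.14b} gives $d\eta=2fF$ and $dF=3\rho'$, hence
$df\wedge F+3f\rho'=0$. The form $df\wedge F$ has no $(3,0)+(0,3)$ part on $H$,
so both summands vanish. If $\rho\neq0$ at some point, then $n\geq7$, and
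$df\wedge F=0$ makes $f$ constant. So $f=0$. This proves the last row. In class
$\chi_1$ we have $f=a\neq0$, hence $\rho=0$ and $T=0$.
\end{proof}

\begin{NB}
The function $\delta F(\xi)$ measures the $\mathcal C_6$ component of $M$
\cite{CG}. So if $\bar M$ is of class $\chi_3$ or $\chi_1\oplus\chi_3$, this
component is nonzero, and it is the only one precisely when $\bar M$ is
K\"ahler. Also, $M$ is Sasakian if and only if $\bar M$ is of class $\chi_4$
with $\delta\Omega(\xi)=(a-1)(n-1)$. These are the remaining assertions of
\cite[Thm 3.11]{AH}.
\end{NB}

\subsection{Examples}

\begin{exa}
Let $M$ be spin and of class $\mathcal C_6$ with constant $f$, so that
$T^c=2f\sigma$. If $a:=f(1-4s)$ is positive, then $4sT^c=T$. By Corollary
\ref{cor.spin}, every solution of $\nabla^s_X\psi=\pm\frac a2X\cdot\psi$ lifts
to a parallel spinor of the characteristic connection of $\bar M$. The Tanno
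deformations and the Heisenberg group in \cite[\S3.4]{AH} are instances of
this.
\end{exa}

\begin{exa}\label{exa.S6}
Let $M=S^6\times\R$, with the nearly K\"ahler structure on $S^6$ and with $\xi$
tangent to $\R$. It is of class $\mathcal C_1$, and $T=\rho-2a\sigma$ with
$\rho\neq0$. Its cone is of class $\chi_1\oplus\chi_4$ with both components
nonzero. One also sees this directly, since the cone is conformal to the nearly
K\"ahler manifold $S^6\times\R^2$. This mixed class is ruled out in
\cite[Thm 3.10]{AH}, where $dF=0$ is deduced from $d\eta=2fF$; that step needs
$f\neq0$. By Theorem \ref{thm.contact}, the class $\mathcal C_1$ is the only
exception.
\end{exa}

\section{$G_2$ manifolds -- $\Spin(7)$ cones}

\subsection{The correspondence of classes}
Decompose $T^c=\frac{2f}{3}\varphi+T_{27}+T_7$ as in Section \ref{sec.dict}. By
\eqref{eq.sigma}, the first summand contributes $f\,X\hk*\varphi$ to
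$\nabla^g_X\varphi$. The contributions of the other two are orthogonal to
$*\varphi$ by Schur's lemma. Hence
\[
f\ =\ \tfrac3{14}\langle T^c,\varphi\rangle\ =\
\frac{g(\nabla^g\varphi,*\varphi)}{g(*\varphi,*\varphi)} ,
\]
where $g$ denotes the scalar product of $4$-tensors.

\begin{thm}\label{thm.g2}
The $\Spin(7)$ structure of the cone is
\begin{enumerate}
\item of class $\mathcal U_1$ if and only if $M$ is of class
$\mathcal W_1\oplus\mathcal W_3$ and $f=a$;
\item of class $\mathcal U_2$ if and only if $M$ is of class $\mathcal W_1$;
\item integrable if and only if $M$ is of class $\mathcal W_1$ and $f=a$.
\end{enumerate}
\end{thm}
\begin{proof}
We have $T=\frac23(f-a)\varphi+T_{27}+T_7$. For $V=h\nu+X$ with $X\in TM$,
\[
V\hk\Phi\ =\ h\,\varphi+X\hk*\varphi-\nu\wedge(X\hk\varphi).
\]
So $T$ is orthogonal to all these forms if and only if $f=a$ and $T_7=0$. If
$T$ is one of them, then $\nu\hk T=0$ forces $X=0$. Hence $T$ is one of them if
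and only if $T_{27}=T_7=0$. Statement (3) is the conjunction of (1) and (2).
\end{proof}

In particular, if $\bar M$ is of class $\mathcal U_1$, then $M$ is not of class
$\mathcal W_3\oplus\mathcal W_4$, and $M$ is of class $\mathcal W_1$ exactly
when $\bar M$ is integrable. If $\bar M$ is of class $\mathcal U_2$, then $M$
has no $\mathcal W_3$ component; compare \cite[Thm 4.14]{AH}. The conditions
$f=a$ and $T_7=0$ take the place of the two tensor equations for
$\mathcal U_1$ in \cite[Lemma 4.12]{AH}.

\subsection{The $G_2$ spinor on the cone}
The group $G_2$ fixes exactly one line in $\Delta_7$. This defines a unit
spinor field $\psi$ on $M$, and $\nabla^c\psi=0$. The group
$\Spin(7)\subset\Spin(8)$ fixes a nonzero spinor in one half spin
representation. Reversing the Clifford multiplication of $M$ exchanges the two
values of $\eps$, and we normalize it so that this representation has
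$\eps=-1$.

\begin{cor}
For every $a>0$, the pullback of $\psi$ is a $\bar\nabla$-parallel section of
$\Sigma_{-1}\bar M$, and
\[
\nabla^c_X\psi\ =\ -\tfrac a2\,X\cdot\psi+\tfrac a6\,(X\hk\varphi)\cdot\psi .
\]
\end{cor}
\begin{proof}
The spinor fixed by $\Spin(7)$ is fixed by $G_2$, so it is a multiple of
$\psi$. Lemma \ref{lem.key} gives $(A_X)_*\psi=0$, and $\bar\nabla\psi=0$
follows from \eqref{eq.main}. By \eqref{eq.nuX}, the right hand side of the
displayed equation is $-a(A_X)_*\psi$. So both sides vanish.
\end{proof}

\subsection{Examples}

\begin{exa}\label{exa.np}
Let $M$ be nearly parallel, $d\varphi=4f*\varphi$ with constant $f\neq a$; for
instance, take a round sphere. Differentiating
$\Phi=a^3r^3dr\wedge\varphi+a^4r^4*\varphi$ gives
\[
d\Phi\ =\ 4\Big(1-\frac fa\Big)\,\frac{dr}{r}\wedge\Phi .
\]
So the cone is of class $\mathcal U_2$ and not integrable, as Theorem
\ref{thm.g2} predicts, although $M$ is cocalibrated. This contradicts the
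criterion for $\mathcal U_2$ in \cite[Lemma 4.12]{AH}, which requires
$\delta\Phi|_{TM}=0$, and the conclusion drawn from it in the proof of
\cite[Thm 4.14]{AH}. The forms
$\varphi(X,Y,Z)\varphi-7X\wedge Y\wedge Z$ used there span only the orthogonal
complement of $\varphi$.
\end{exa}

\begin{exa}
The canonical $G_2$ structure of a $3$-Sasakian $7$-manifold is cocalibrated,
with $T^c=2\varphi-8\eta_{123}$ and $\langle\eta_{123},\varphi\rangle=1$
\cite{AF}. Hence $T_7=0$, $T_{27}\neq0$ and $f=\frac3{14}(14-8)=\frac97$. The
cone is of class $\mathcal U_1$ for $a=\frac97$. For all other $a$, both
components are nonzero. The value $\frac{15}{14}$ is printed in
\cite[Thm 4.22]{AH}, but the derivatives listed there read
$\nabla^g_{e_i}\varphi=c_i\,e_i\hk*\varphi$ with $c=(-1,-1,-1,3,3,3,3)$, and
the mean of the $c_i$ is again $\frac97$.
\end{exa}

\end{document}
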